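\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb E}
\begin{document}

\title{Inverses of multiple gamma functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a real entire function of finite order with only real zeros. We characterize the real branches of $f^{-1}$ that extend, up to sign, to Pick functions, and show that their representing measures are absolutely continuous. All branches extend when the critical values of $f$ are real, whatever the genus. This covers Barnes' multiple gamma functions of every order $N$ with equal periods. All branches extend for all positive periods if and only if $N\le 4$, and the principal branch extends for all positive periods if and only if $N\le 6$.
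\end{abstract}

\section{Introduction}
Uchiyama \cite{u} proved that the inverse of Euler's gamma function, taken to the right of its positive minimum point, extends to a Pick function. He had earlier studied inverses of polynomials from this point of view, see \cite{u2}. Pedersen treated entire functions of genus 1 and 2 in \cite{p1}. In \cite{p} he extended all the remaining real branches of $\Gamma^{-1}$ and found their integral representations. He also showed that the rightmost branch of the inverse is a Pick function for a class $\mathcal G$ of functions of genus 2, containing the reciprocal of the double gamma function \cite[Theorem 5.4]{p}. (We follow the numbering of the arXiv version.) The proofs rest on the univalence of $\log f$ in a half plane or in a quadrant, which is lost as the genus grows. We are not aware of corresponding results for higher genus.

Our first aim is to remove both the restriction on the genus and the restriction to the rightmost branch. This is done in Theorem \ref{thm:general} and Corollary \ref{cor:genus}. Theorem \ref{thm:integral} gives the integral representation. In particular, the point mass left undetermined in \cite[Proposition 5.7]{p} is zero.

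Our second aim is to decide how far the results on $\Gamma$ carry over to Barnes' functions $\Gamma_N(z\,|\,a_1,\dots,a_N)$. The answer is Theorem \ref{thm:main}. For equal periods, all branches of the inverse extend, for every $N$. For arbitrary periods, this is true precisely when $N\le4$. If only the rightmost branch is required to extend, the precise range is $N\le6$. The proof occupies Sections \ref{sec:multiple}, \ref{sec:56} and \ref{sec:7}.

By a Pick function we mean a holomorphic map of the upper half plane $\mathbb C_+$ into its closure. We refer to \cite{d} for the representation
\begin{equation}\label{eq:pick}
g(\omega)=\alpha\omega+b+\int_{-\infty}^\infty\left(\frac1{t-\omega}-\frac t{t^2+1}\right)d\mu(t),
\end{equation}
where $\alpha\ge0$, $b\in\mathbb R$ and $\mu\geq 0$, and for L\"owner's theorem: a real function on an interval extends to a Pick function if and only if it is operator monotone.

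Let $\mathcal R$ denote the class of real entire functions of finite order without non-real zeros, polynomials of degree at most 1 being excluded. We need one fact about this class, the Levin--Ostrovskii factorization (see \cite[Lemma 4]{be}). If $f\in\mathcal R$ then
\begin{equation}\label{eq:LO}
L:=f'/f=Q\phi,
\end{equation}
where $Q$ is a real polynomial and $\phi\not\equiv0$ is a Pick function. Carath\'eodory's inequality \cite[Ch.~I, \S6]{levin} states that $|\phi(z)|\ge|\phi(i)|\,\Im z/(5|z|^2)$ for $z\in\mathbb C_+$, $|z|\ge1$. Hence there are constants $C$ and $r_0$ such that
\begin{equation}\label{eq:lower}
\frac1{|L(z)|}\le C\,\frac{|z|^2}{\Im z},\qquad z\in\mathbb C_+,\ |z|\ge r_0.
\end{equation}

\section{Construction of inverses}
\label{sec:construction}
We continue the inverse of $\log f$ inside one component of the preimage of a strip. Continuation arguments of this type are familiar from work on Wiman's conjecture, see \cite{bel}. The point here is that \eqref{eq:lower} and the Schwarz--Pick lemma together prevent the inverse from escaping to infinity.

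\begin{lemma}\label{lemma:cover}
Let $f\in\mathcal R$ and let $F$ be holomorphic in $\mathbb C_+$ with $F'=\pm L$. Let $S$ be a convex domain and $D$ a component of $F^{-1}(S)$. Suppose that $F'\ne0$ in $D$, and that $F$ has no limit in $S$ along any sequence in $D$ converging to a real number. Then $F$ maps $D$ conformally onto $S$.
\end{lemma}
{\it Proof.} Let $\Delta=\{|\xi-\xi_0|<\rho\}$ have its closure in $S$, and let $h:\Delta\to D$ be a branch of $F^{-1}$. Where $|h|\ge r_0$, the estimate \eqref{eq:lower} and the Schwarz--Pick lemma give
$$
|h'|\le C\frac{|h|^2}{\Im h}\qquad\text{and}\qquad |h'|\le\frac{2\,\Im h}{\rho-|\xi-\xi_0|}.
$$
Multiplying them we get $|h'/h|\le\sqrt{2C}\,(\rho-|\xi-\xi_0|)^{-1/2}$. The right hand side is integrable along radii, so $h$ is bounded.

Given $\xi_*\in\partial\Delta$, choose $\xi_k\to\xi_*$ in $\Delta$ such that $h(\xi_k)$ converges to some $z_*$. By assumption $z_*$ is not real. Thus $z_*\in D$ and $F'(z_*)\neq0$, and the local inverse of $F$ at $z_*$ continues $h$ across $\xi_*$. Hence $h$ extends to a larger concentric disc.

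It follows that a germ of $F^{-1}$ with values in $D$ can be continued along every path in $S$. The monodromy theorem yields $h:S\to D$ with $F\circ h=\mathrm{id}$, and $h\circ F=\mathrm{id}$ in $D$ by the identity theorem.\hfill$\Box$

\medskip
An {\it interval of} $f\in\mathcal R$ is a component $J$ of $\{x\in\mathbb R\,|\,f(x)f'(x)\ne0\}$. Choose $\sigma=\pm1$ so that $\sigma f$ increases on $J$. We call $J$ a {\it Pick interval} if the inverse of $\sigma f|_J$ extends to a Pick function $g_J$. Since $\omega\mapsto-1/\omega$ is an automorphism of $\mathbb C_+$, this notion is unchanged if $f$ is replaced by $1/f$. The points just above $J$ lie in a single component of $\{z\in\mathbb C_+\,|\,\Im\sigma f(z)>0\}$, which we denote by $D_J$.

\begin{thm}\label{thm:general}
An interval $J$ of $f\in\mathcal R$ is a Pick interval if and only if $f'$ has no zeros in $D_J$, and then $g_J$ maps $\mathbb C_+$ conformally onto $D_J$. In particular, if all critical values of $f$ are real, then all intervals of $f$ are Pick intervals.
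\end{thm}
{\it Proof.} Let $S=\{0<\Im\xi<\pi\}$ and let $F$ be the branch of $\log(\sigma f)$ in $\mathbb C_+$ that maps $D_J$ into $S$. Then $D_J$ is a component of $F^{-1}(S)$, and the last assumption of Lemma \ref{lemma:cover} holds because $f$ is real on $\mathbb R$. So if $f'\ne0$ in $D_J$, then $\sigma f=e^F$ maps $D_J$ conformally onto $\mathbb C_+$, and its inverse is the required extension.

Conversely, if $g_J$ exists, then $g_J(\sigma f(z))=z$ near $J$ and hence throughout $D_J$. Therefore $f'\ne0$ there. The last assertion holds because $f$ takes no real value in $D_J$.\hfill$\Box$

\medskip
The next result combines this with a form of Laguerre's classical count of critical points.

\begin{cor}\label{cor:genus}
Let $f\in\mathcal R$ have genus at most $N$ and at least one zero, and let all its zeros $-\lambda_k$ be non-positive. If $f'$ has $N$ distinct positive zeros $\beta_1,\dots,\beta_N$, then
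\begin{equation}\label{eq:divided}
L(z)=\prod_{j=1}^N(\beta_j-z)\,\sum_k\frac1{(z+\lambda_k)\prod_{j}(\beta_j+\lambda_k)},
\end{equation}
and all intervals of $f$ are Pick intervals.
\end{cor}
{\it Proof.} By Hadamard's factorization, $L$ is a locally uniformly convergent sum of the fractions $1/(z+\lambda_k)$, each corrected by a polynomial of degree less than $N$. Taking the divided difference at $z,\beta_1,\dots,\beta_N$ removes the polynomials and gives \eqref{eq:divided}. The sum in \eqref{eq:divided} has negative imaginary part in $\mathbb C_+$, so all zeros of $f'$ are real.\hfill$\Box$

\medskip
For $N=1$ this gives the Pick property of the inverses of $\Gamma$. For $N=2$ it extends \cite[Theorem 5.4]{p} from one interval to all of them, since the functions considered there have two positive critical points.

We shall also need a well-known necessary condition. If \eqref{eq:pick} is real analytic on an interval, then the Cauchy--Schwarz inequality gives $3g''^2\le2g'g'''$ there. For the inverse function this means that
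\begin{equation}\label{eq:schwarz}
2f'f'''\le3f''^2,\qquad\text{equivalently}\qquad 2LL''\le3L'^2+L^4.
\end{equation}

\begin{rem}
Neither real zeros nor finite order can be dropped in Theorem \ref{thm:general}. The function $\int_0^ze^{t^2}dt$ and its exponential have no critical points, and both violate the first inequality in \eqref{eq:schwarz} near $0$.
\end{rem}

\section{Integral representation}
\label{sec:integral}
\begin{thm}\label{thm:integral}
Let $J$ be a Pick interval of $f\in\mathcal R$. Then $g_J$ extends continuously from $\mathbb C_+$ to $\mathbb R\setminus\{0\}$, and
$$
g_J(\omega)=\Re g_J(i)+\frac1\pi\int_{\mathbb R\setminus\sigma f(J)}\left(\frac1{t-\omega}-\frac t{t^2+1}\right)\Im g_J(t+i0)\,dt.
$$
\end{thm}
{\it Proof.} Write $g=g_J$. From $\sigma f(g(\omega))=\omega$ we get $\omega g'(\omega)L(g(\omega))=1$. Together with \eqref{eq:lower} and the bound $|g'|\le\Im g/\Im\omega$ this yields
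$$
|g'/g|^2\le C/(|\omega|\,\Im\omega)\qquad\text{where }|g|\ge r_0.
$$
Integration along vertical segments shows that $g$ is bounded near each real $t\ne0$. The cluster set of $g$ at $t$ is then a connected subset of the discrete set $\{\sigma f=t\}$, hence a point. So $g$ extends continuously, and on $\mathbb R\setminus\{0\}$ the measure $\mu$ in \eqref{eq:pick} has density $\Im g(t+i0)/\pi$.

It remains to show that $\alpha=\mu(\{0\})=0$. Put $\omega=iy$ and $z=g(\omega)$. If $\alpha>0$, let $y\to\infty$ and put $\varepsilon=1$. If $\mu(\{0\})>0$, let $y\to0$ and put $\varepsilon=-1$. In either case \eqref{eq:pick} gives
$$
z\to\infty,\qquad\arg z\to\pi/2,\qquad zL(z)=\frac{g(\omega)}{\omega g'(\omega)}\to\varepsilon.
$$
By Carath\'eodory's inequality $|z\phi(z)|$ stays away from $0$, so $Q$ in \eqref{eq:LO} is constant. As $L$ has positive residues, it follows that either $-L$ is a Pick function or $L$ is a polynomial. The limit above excludes the latter.

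The measure of $-L$ counts the zeros of $f$, and $\Im z\cdot\Im(-L(z))\to\varepsilon$. Therefore $\varepsilon=1$, the function $-L$ has no linear term, and $f$ has exactly one zero $x_0$, which is simple. Since $L(z)\to0$ we get $L=1/(z-x_0)$. Then $f$ is linear, which was excluded.\hfill$\Box$

\medskip
The substitution $\omega\mapsto-1/\omega$ interchanges $\alpha$ and $\mu(\{0\})$. The inverses of $1/f$ therefore have representations of the same kind.

\section{Multiple gamma functions}
\label{sec:multiple}
Let $a=(a_1,\dots,a_N)$ be a vector of positive periods. Following Barnes, in the normalization of Ruijsenaars \cite{r}, put
$$
\zeta_N(s,z\,|\,a)=\sum_{m\in\mathbb N_0^N}(z+m\cdot a)^{-s},\qquad\log\Gamma_N(z\,|\,a)=\partial_s\zeta_N(0,z\,|\,a),
$$
the series being continued analytically in $s$. From now on $f=1/\Gamma_N$. This is a real entire function of genus $N$ with zeros $-m\cdot a$, and it is jointly continuous in $(z,a)$. For unit periods, $\Gamma_1$ and $\Gamma_2$ are constant multiples of the gamma and double gamma functions in \cite{p}. The rightmost interval of $f$ is called the {\it principal interval}.

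\begin{thm}\label{thm:main}
Let $N\ge1$.
\begin{enumerate}
\item[(a)] If $a_1=\dots=a_N$, then all intervals of $\Gamma_N(\cdot\,|\,a)$ are Pick intervals.
\item[(b)] All intervals of $\Gamma_N(\cdot\,|\,a)$ are Pick intervals for every $a\in(0,\infty)^N$ if and only if $N\le4$.
\item[(c)] The principal interval of $\Gamma_N(\cdot\,|\,a)$ is a Pick interval for every $a\in(0,\infty)^N$ if and only if $N\le6$.
\end{enumerate}
\end{thm}

We first collect some formulas, which in essence are found in \cite{r}. Write $|a|=\sum a_j$, $\Pi=\prod a_j$ and $w=z-|a|/2$. Let $X=\sum a_jX_j$, where the $X_j$ are independent random variables with density $\pi/(2\cosh^2\pi x)$. Then
$$
K(t):=\prod_{j=1}^N\frac{a_jt/2}{\sinh(a_jt/2)}=\E e^{itX}.
$$
Define polynomials $p_k$ by
$$
e^{wt}K(t)=\sum_{k\ge0}p_k(w)t^k,\qquad\text{so that}\qquad p_k(w)=\frac{\E(w+iX)^k}{k!},\quad p_k'=p_{k-1}.
$$
They also make sense when some periods are $0$. For $\Re s>N$,
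\begin{equation}\label{eq:mellin}
\zeta_N(s,z)=\frac1{\Pi\,\Gamma(s)}\int_0^\infty t^{s-N-1}e^{-wt}K(t)\,dt=\frac{\E(w+iX)^{N-s}}{\Pi\,(s-1)\cdots(s-N)},
\end{equation}
the first equality holding for $\Re z>0$ and the second for $\Re w>0$. Put $n=N-1$, $H_k=1+\frac12+\dots+\frac1k$ and $\ell_k(w)=w^k(\log w-H_k)/k!$. The function $F=(-1)^{N+1}\log\Gamma_N$, holomorphic off $(-\infty,0]$, then satisfies
\begin{equation}\label{eq:F}
\Pi F(z)=\E\,\ell_N(w+iX),\qquad \Pi F'(z)=\E\,\ell_n(w+iX),\qquad\Re w>0.
\end{equation}
Finally, $\zeta_N(s,cz\,|\,ca)=c^{-s}\zeta_N(s,z\,|\,a)$ for $c>0$, and so
\begin{equation}\label{eq:scale}
F(cz\,|\,ca)=F(z\,|\,a)+\Pi^{-1}p_N(w)\log c.
\end{equation}

\begin{lemma}\label{lemma:signs}
Suppose that there are points $0<z_1<\dots<z_{N-1}$ such that $\zeta_N(s,z_j\,|\,a)$ is regular at $s=1$ with $(-1)^j\zeta_N(1,z_j\,|\,a)>0$. Then for each $c>0$ the function $\Gamma_N(\cdot\,|\,ca)$ has $N$ positive critical points, and all its intervals are Pick intervals.
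\end{lemma}
{\it Proof.} The assumption is invariant under scaling, so let $c=1$. Since $\partial_z\zeta_N(s,z)=-s\zeta_N(s+1,z)$, we have $L(z_j)=\zeta_N(1,z_j)$. Moreover $L(0+)=+\infty$, and $(-1)^NL(x)=F'(x)>0$ for large $x$ by \eqref{eq:F}. Thus $L$ has $N$ positive zeros, and Corollary \ref{cor:genus} applies.\hfill$\Box$

\medskip
\noindent{\it Proof of Theorem \ref{thm:main}(a).} We verify the assumption of Lemma \ref{lemma:signs} for unit periods, with $z_j=j$. Hankel's form of \eqref{eq:mellin} is
$$
\zeta_N(s,j)=\frac{\Gamma(1-s)}{2\pi i}\int_{-\infty}^{(0+)}\frac{t^{s-1}e^{jt}}{(1-e^t)^N}\,dt.
$$
For $1\le j\le N-1$ the contour can be opened into the two lines $\Im t=\pm\pi$. Letting $s\to1$ we obtain
$$
\zeta_N(1,j)=\frac{(-1)^j}\pi\int_{-\infty}^\infty\frac{e^{jx}}{(1+e^x)^N}\arg(x+i\pi)\,dx,
$$
and the integrand is positive.\hfill$\Box$

\begin{rem}
All intervals are Pick intervals also for Vign\'eras' functions $G_N$ (see \cite{un}), which satisfy $G_0(z)=z$, $G_N(1)=1$ and $G_N(z+1)=G_{N-1}(z)G_N(z)$. Here $G_2$ is Barnes' $G$-function. Indeed, for $N\geq1$ the function $G_N^{(-1)^N}$ is entire of genus $N$ with non-positive zeros. By induction $G_N(1)=\dots=G_N(N+1)=1$, so Rolle's theorem supplies the critical points needed in Corollary \ref{cor:genus}.
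\end{rem}

\begin{prop}\label{prop:4}
If $N\le4$, then all intervals of $\Gamma_N(\cdot\,|\,a)$ are Pick intervals.
\end{prop}
{\it Proof.} We use Lemma \ref{lemma:signs}, whose assumption is empty for $N=1$. Let $N\ge2$ and normalize $\sum a_j^2=1$. Then $|a|>1$, so $z>0$ whenever $w\geq-1/2$. The product formula for $\sinh$ gives
\begin{equation}\label{eq:K}
e^{-t^2/24}\le K(t)\le\frac{t/2}{\sinh(t/2)}.
\end{equation}
Let $w\ge-1/2$ be a zero of $p_{N-1}$, and let $\rho(t)$ be $e^{-wt}K(t)$ minus its Taylor polynomial of degree $N-2$. Then $\rho(t)=O(t^N)$ at $0$, and continuation of \eqref{eq:mellin} gives $\zeta_N(1,z)=\Pi^{-1}\int_0^\infty t^{-N}\rho(t)\,dt$. It suffices to find the sign of $\rho$.

For $N=2$ we have $w=0$ and $\rho=K-1<0$.

For $N=3$ we have $w=\pm1/\sqrt{12}$ and $\rho=e^{\mp x}K(t)-1\pm x$, where $x=t/\sqrt{12}$. At the positive zero $\rho>0$, because $e^{-x-x^2/2}>1-x$. At the negative zero $\rho<0$, because $e^x<(1+x)\sinh(\sqrt3x)/(\sqrt3x)$, as a comparison of Taylor coefficients shows.

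For $N=4$ the zeros are $0$ and $\pm1/2$. At $w=0$ we have $\rho=K-1+t^2/24>0$. At $w=\pm1/2$, the upper bound in \eqref{eq:K} gives $\rho\le\frac t2\coth\frac t2-1-\frac{t^2}{12}<0$.\hfill$\Box$

\section{The orders 5 and 6}
\label{sec:56}
In this section $n=4$ or $n=5$. The cumulants of $X$ of orders 2, 4 and 6 are $\sum a_j^2/12$, $\sum a_j^4/120$ and $\sum a_j^6/252$. The moments $m_k=\E X^k$ therefore satisfy
$$
3\le\kappa:=m_4/m_2^2\le21/5,\qquad m_6\le40m_2^3.
$$
It follows that all zeros of $p_n$ are real and simple. Besides $0$ (for $n=5$) they are $\pm w_1$ and $\pm w_2$, where $w_1>w_2>0$ and
\begin{equation}\label{eq:zeros}
\frac{w_{1,2}^2}{m_2}=3\pm\sqrt{9-\kappa}\quad(n=4),\qquad\frac{w_{1,2}^2}{m_2}=5\pm\sqrt{25-5\kappa}\quad(n=5).
\end{equation}
We consider the meromorphic functions $q(w)=\Pi F'(z)$ and $R=q/p_n$.

\begin{lemma}\label{lemma:R}
The residues of $R$ at $w_1$ and $w_2$ are negative, and $\Im R>0$ in the quadrant $\{\Re w>0,\ \Im w>0\}$.
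\end{lemma}
{\it Proof.} For the first claim we must show that $q(w_1)<0<q(w_2)$. Let $w$ be $w_1$ or $w_2$, and put $Y=X/w$ and $\nu=\E Y^2=m_2/w^2$. Since $p_n(w)=0$, formula \eqref{eq:F} shows that $q(w)$ has the sign of
$$
I=\E\,\Re\big[(1+iY)^n\log(1+iY)\big].
$$
We insert $x=iY$ in Taylor's formula
$$
(1+x)^n\log(1+x)=\sum_{k=1}^n\binom nk(H_n-H_{n-k})x^k+x^{n+1}\int_0^1\frac{(1-t)^n}{1+tx}\,dt.
$$

For $n=4$ the equation $p_4(w)=0$ reads $\E Y^4=6\nu-1$. Hence
$$
I=-\tfrac72\nu+\tfrac{25}{12}\E Y^4+r=9\nu-\tfrac{25}{12}+r,\qquad0\le r\le\tfrac1{30}\E Y^6\le\tfrac43\nu^3.
$$
By \eqref{eq:zeros}, $\nu<1/5$ at $w_1$, so $I<0$ there, and $\nu>1$ at $w_2$, so $I>0$ there.

For $n=5$ we have $\E Y^4=2\nu-1/5$, and
$$
I=-\tfrac92\nu+\tfrac{77}{12}\E Y^4-r=\tfrac{25}3\nu-\tfrac{77}{60}-r,\qquad0\le r\le\tfrac16\E Y^6\le\tfrac{20}3\nu^3.
$$
Now $\nu\le1/7$ at $w_1$ and $1/3\le\nu\le3/5$ at $w_2$, which gives the same signs.

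For $n=5$ the residue at $0$ is also negative, since $q(0)=-\pi\E|X|^5/240$ and $p_5'(0)>0$. Thus $\Im R>0$ in $\mathbb C_+$ near each pole on the boundary of the quadrant. Elsewhere on the positive axis $R$ is real. For $y>0$, formula \eqref{eq:F} and the symmetry of $X$ give
$$
\Im R(iy)=\frac\pi2\,\frac{\E\,[(y+X)^n\operatorname{sgn}(y+X)]}{\E(y+X)^n}>0.
$$
Finally $R(w)=\log w-H_n+o(1)$ as $w\to\infty$ in the quadrant, by dominated convergence. The minimum principle completes the proof.\hfill$\Box$

\begin{prop}\label{prop:6}
For $N=5$ and $N=6$ the principal interval $J$ is always a Pick interval.
\end{prop}
{\it Proof.} By Lemma \ref{lemma:R}, $R$ is a Pick function of $v=w^2$. Put $v_j=w_j^2$. On $(v_1,\infty)$ the function $R$ increases from $-\infty$ to $\infty$. Its zero $v_0$ there corresponds to the left end point of $J$. The harmonic function $\arg R$ takes values in $(0,\pi)$, and has boundary values $\pi$ on $(v_1,v_0)$ and $0$ on $(v_0,\infty)$. Therefore
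$$
\arg(v-v_0)-\arg(v-v_1)\le\arg R\le\arg(v-v_0).
$$
Up to a positive constant, $dF/dv$ is the product of $(v-v_1)R$ and a factor which is $(v-v_2)/\sqrt v$ for $n=4$ and $v-v_2$ for $n=5$. On the half line $v=v_0+iy$, $y>0$, the argument of $(v-v_1)R$ lies in $[\pi/2,\pi]$ and that of the other factor lies in $[0,\pi/2]$. Thus $\partial_y\Im F=\Re(dF/dv)\le0$, and $\Im F\le0$ on the half line.

Since $\Im F>0$ in $D_J$, this domain is confined to the part of the quadrant where $\Re w^2>v_0$. There $\Pi F'=p_nR$ has no zeros, and Theorem \ref{thm:general} applies.\hfill$\Box$

\begin{prop}\label{prop:5}
For $N=5$ and $N=6$ there are periods for which some interval is not a Pick interval.
\end{prop}
{\it Proof.} Here we regard $p_n$, $q$ and $R$ as functions of $z$. Take $a=(1,\tau,\dots,\tau)$ and let $x(\tau)=|a|/2-w_1$ be the smallest zero of $p_n$. For $\tau=0$, formula \eqref{eq:zeros} gives $w_1^2>5/12$, so $x(0)<0$. For $\tau=1$ we have $p_n=\binom{z-1}n$, so $x(1)=1$. Let $\tau_*>0$ be the first value with $x(\tau_*)=0$, and fix $\tau$ slightly smaller than $\tau_*$.

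The function $q$ has a simple pole at $z=0$. By continuity in $(z,a)$, and because the zeros of $p_n$ are simple, $q$ has no zeros in $[x(\tau),0)$ and $p_n$ has none in $(x(\tau),0]$. So $|R|$ tends to $\infty$ at both ends of $(x(\tau),0)$, and $R$ has a critical point $x_0$ in this interval. Write $R(x_0+s)-R(x_0)\sim\gamma s^m$ as $s\to0$, with $\gamma\neq0$ and $m\ge2$.

Suppose that all intervals are Pick intervals for all the periods $e^\lambda a$, $\lambda\in\mathbb R$. By \eqref{eq:scale} and \eqref{eq:schwarz}, the function $M=\Pi^{-1}p_n(R+\lambda)$ then satisfies $2MM''\le3M'^2+M^4$ at all real points where it is finite and non-zero. Choose $\lambda=3\gamma s^m-R(x_0)$ and evaluate at $x_0+s$. As $s\to0$,
$$
\frac{2MM''}{M'^2}\to\frac{8(m-1)}m\ge4,\qquad\frac{M^4}{M'^2}\to0,
$$
which is a contradiction.\hfill$\Box$

\section{Orders greater than 6}
\label{sec:7}
Let $N\ge7$, so that $n\ge6$. We first reduce the problem to one about polynomials.

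\begin{lemma}\label{lemma:reduction}
Suppose that the principal interval is a Pick interval for all $a\in(0,\infty)^N$. Then the following holds for all $a\in[0,\infty)^N$:
\begin{enumerate}
\item[{\rm(M)}] If $p_n>0$ on a half line $[w,\infty)$, then on this half line $2p_np_n''\le3p_n'^2$ and $p_n$ is increasing.
\end{enumerate}
\end{lemma}
{\it Proof.} Write $F_a$ for $F$, and let $h_a$ be its inverse near $+\infty$. By assumption, $h_a$ continues to a map of the strip $\{0<\Im\xi<\pi\}$ into $\mathbb C_+$. Let $U$ be the set of $a\in(0,\infty)^N$ for which $h_a$ itself extends to a Pick function. We show that $U=(0,\infty)^N$.

{\it $U$ is not empty.} For equal periods, \eqref{eq:divided} shows that the positive zeros $\beta_1<\dots<\beta_N$ of $F'$ are simple. So $F$ decreases on the Pick interval $J=(\beta_{N-1},\beta_N)$, and $\Im F<0$ in $D_J$. The image under $g_J$ of a vertical half line is a simple curve in $D_J$ from a point of $J$ to $\infty$. It separates $(-\infty,0]$ from the component $D$ of $\{z\in\mathbb C_+\,|\,\Im F>0\}$ adjacent to $(\beta_N,\infty)$. Hence the real boundary points of $D$ are positive, and $F$ is real at them. Lemma \ref{lemma:cover} applies with $S=\mathbb C_+$.

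{\it $U$ is closed.} By \eqref{eq:F},
\begin{equation}\label{eq:asymptotic}
F_a(z)\sim\frac{z^N\log z}{N!\,\Pi}\qquad\text{as }z\to\infty,\ |\arg z|\le3/2,
\end{equation}
locally uniformly in $a$, and this relation may be differentiated in smaller sectors. Thus for $a$ near a given point all the $F_a$ increase on a common half line. Their inverses depend continuously on $a$, and pointwise limits of operator monotone functions are operator monotone.

{\it $U$ is open.} Let $a_0\in U$, let $a$ be close to $a_0$, and put $\Phi_a(u)=\log F_a(e^u)$. By \eqref{eq:asymptotic}, $|\Phi_a'-N|<1$ in a fixed half strip $\{\Re u>u_0,\ |\Im u|<1\}$. So $\Phi_a$ is univalent there, and the image of each unit disc with real centre $u>u_0+1$ contains the disc of radius $N-1>\pi$ about $\Phi_a(u)$. Consequently there is a fixed $r$ such that $h_a$ continues to a map of $\{\xi\in\mathbb C_+\,|\,|\xi|>r\}$ into $\mathbb C_+$, continuously in $(a,\xi)$.

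On the compact set $\{|\xi|\le3r,\ \Im\xi\ge1\}$, the implicit function theorem gives a unique branch of $F_a^{-1}$ close to $h_{a_0}$, with values in $\mathbb C_+$. By uniqueness it agrees with the previous continuation where $|\xi|\ge2r$. So $h_a$ continues to $\{\Im\xi>1\}$. This continuation and the one to $\{0<\Im\xi<\pi\}$ agree for large $\Re\xi$, and hence on the whole overlap. Thus $a\in U$.

By connectedness $U=(0,\infty)^N$. We now divide \eqref{eq:scale} by $\log c$ and let $c\to\infty$, and afterwards let some of the periods tend to $0$. In both limits the functions increase on a common half line. Therefore the inverse of $p_N$ near $+\infty$ extends to a Pick function for all $a\in[0,\infty)^N$. As $p_N'=p_n$, the inequality in (M) is \eqref{eq:schwarz}. It says that $p_n^{-1/2}$ is convex. This function tends to $0$ at infinity, so it is decreasing.\hfill$\Box$

\medskip
It remains to disprove (M) for every $n\ge6$.

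\begin{lemma}\label{lemma:small}
For $6\le n\le11$, property {\rm(M)} fails for some $a\in[0,\infty)^{n+1}$.
\end{lemma}
{\it Proof.} Let $k$ periods be equal to 2 and the others to 0, so that $K(t)=(t/\sinh t)^k$. Write $n!\,p_n(w)=T(w^2)$ for even $n$ and $n!\,p_n(w)=wT(w^2)$ for odd $n$. Expanding $T$ about a point $v$ gives the following table. The last column is evaluated at $w=\sqrt v$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|l|c}
n&k&v&T(v+s)&p_np_n''/p_n'^2\\\hline
6&1&\frac73&s^3+2s^2+\frac{64}{189}&+\infty\\
7&1&3&s^3+2s^2+\frac43s+\frac83&3.9\ldots\\
8&2&8&s^4+\frac{40}3s^3+48s^2+\frac{128}3s+\frac{896}{15}&3.2\ldots\\
9&2&8&s^4+8s^3+\frac{48}5s^2+\frac{128}5s+128&2.7\ldots\\
10&3&15&s^5+30s^4+264s^3+560s^2+336s+\frac{82464}{11}&75.1\ldots\\
11&4&25&s^5+\frac{155}3s^4+\frac{2558}3s^3+4626s^2+4805s+24021&8.2\ldots
\end{array}
$$
The signs of the coefficients show that $p_n>0$ on $[\sqrt v,\infty)$, while the last column exceeds $3/2$.\hfill$\Box$

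\medskip
From now on $n\ge12$, and $P_\tau$ denotes $p_n$ for the periods $(1,\tau,\dots,\tau)$. Let $j$ be the integer determined by
$$
j\equiv n\pmod4,\qquad n+2\le4j\le n+17,
$$
and put $b=j/4$. Notice that $j\ge4$. We shall split $P_\tau$ into a cosine and a sum coming from a difference equation. For the Bernoulli polynomial $P_0(w)=B_n(w+1/2)/n!$ this is the classical way of locating real zeros, see \cite{vw} and the work of Inkeri and Delange cited there.

\begin{lemma}\label{lemma:start}
$P_0>0$ on $[b,\infty)$.
\end{lemma}
{\it Proof.} Put $r=n-2$, $\theta=2\pi(w-1/2)$ and $\theta_*=\pi(j-1)/2\ge\pi r/8$. Then $w\ge b$ means $\theta\ge\theta_*-\pi/2$. The Fourier series of $B_n$ on $[0,1]$ and the relation $B_n(x+1)-B_n(x)=nx^{n-1}$ give
$$
\tfrac12(2\pi)^nP_0(w)\ge\frac{\pi\theta^{r+1}}{(r+1)!}-\sin(\theta-\theta_*)-0.001.
$$
The right hand side is positive for $\theta_*-\pi/2\le\theta\le\theta_1:=\theta_*-0.01$. For $\theta\ge\theta_1$ we have $\sin(\theta-\theta_*)+0.001<\theta-\theta_1$, and the inequality between the arithmetic and geometric means gives
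$$
\theta^{r+1}\ge(r+1)(1+1/r)^r\theta_1^r(\theta-\theta_1)\geq 2(r+1)\theta_1^r(\theta-\theta_1).
$$
So it suffices that $2\pi\theta_1^r\ge r!$. Now $\theta_1^r\ge0.97(\pi r/8)^r$, $r!\le e\sqrt r\,(r/e)^r$ and $(\pi e/8)^r\ge1+r/16\ge\sqrt r/2$. Hence $2\pi\theta_1^r/r!\ge0.97\pi/e>1$.\hfill$\Box$

\medskip
We introduce the notation
$$
A(\tau)=\frac{2\tau}{(2\sin\pi\tau)^n},\qquad C(u)=\binom{n-2-u}{n-1},\qquad\delta_n=\frac1{e(n-1)(H_{n-2}-1)},
$$
and $\eta=0.00019$.

\begin{lemma}\label{lemma:split}
Let $0<\tau\le1/4$, $w\ge1/2$ and $u=n/2-1-(w-1/2)/\tau$. Then
\begin{equation}\label{eq:split}
\tau^{1-n}P_\tau(w)=A(\tau)\big(\cos2\pi(w-b)+\varepsilon\big)+\sum_{0\le k\le w-1/2}C(u+k/\tau),
\end{equation}
where $|\varepsilon|\le0.025$. The terms with $u+k/\tau\ge4$ have total absolute value less than $\eta$. Furthermore $|C(x)|\le(1-x)\delta_n$ for $0\le x\le1$, and the whole sum is at least $-\delta_n-\eta$.
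\end{lemma}
{\it Proof.} By definition,
$$
P_\tau(w)=\tau^n\operatorname*{Res}_{t=0}\frac{e^{wt}}{2\sinh(t/2)\,(2\sinh(\tau t/2))^n}.
$$
Since $\operatorname{Res}_{t=0}e^{yt}(e^t-1)^{-n}=\binom{y-1}{n-1}$, we get $P_\tau(w)-P_\tau(w-1)=\tau^{n-1}C(u)$. It is therefore enough to prove \eqref{eq:split}, without the sum, for $|w|\le1/2$.

We integrate along the boundary of the strip $|\Im t|<3\pi$, which contains only the poles $0$ and $\pm2\pi i$. The latter two produce the term $A(\tau)\cos(2\pi w-\pi n/2)$, and $n/4-b$ is an integer. Put $s=2\sin(3\pi\tau/2)$. On the lines $t=x\pm3\pi i$ we have $|\sinh(t/2)|=\cosh(x/2)\ge\cosh wx$ and $|2\sinh(\tau t/2)|^2\ge\tau^2x^2+s^2$. Pairing $x$ with $-x$, we find
$$
|\varepsilon|\le\frac\tau{2\pi A(\tau)}\int_{-\infty}^\infty\frac{dx}{(\tau^2x^2+s^2)^{n/2}}\le\frac34\left(\frac{\sin\pi\tau}{\sin(3\pi\tau/2)}\right)^n\int_{-\infty}^\infty\frac{dx}{(1+x^2)^{n/2}}.
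$$
The right hand side is largest for $\tau=1/4$ and $n=12$, where it is less than $0.025$.

For the remaining claims we use, with $B$ denoting the beta function,
$$
C(x)=-\frac x{n-1}\prod_{l=1}^{n-2}\Big(1-\frac xl\Big)=-\frac{\sin\pi x}\pi\,B(x+1,n-1-x).
$$
The product shows that $C(x)\ge0$ for $x\le0$, and that
$$
|C(x)|\le\frac{1-x}{n-1}\,xe^{-x(H_{n-2}-1)}\le(1-x)\delta_n,\qquad0\le x\le1.
$$
As $|C(x+1)|=|C(x)|(x+1)/(n-2-x)$, we get $|C|\le\delta_n$ on $[0,4]$.

The arguments $u+k/\tau$ are at least 4 apart and do not exceed $n/2-1$. So at most one of them lies in $[0,4)$, and at most $(n-2)/8$ lie in $[4,n/2-1]$. On the latter interval the beta factor decreases. These terms thus contribute at most
$$
\frac{n-2}{8\pi(n-1)\binom{n-2}4}<\frac1{1680\pi}<\eta
$$
in absolute value.\hfill$\Box$

\begin{lemma}\label{lemma:large}
For $n\ge12$, property {\rm(M)} fails for some $P_\tau$ with $0\le\tau\le1/4$.
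\end{lemma}
{\it Proof.} Assume (M) for all these $\tau$. The set
$$
\Omega=\{(w,\tau)\in\mathbb R\times[0,1/4]\,|\,P_\tau>0\text{ on }[w,\infty)\}
$$
is relatively open. It is also closed in $\{P_\tau(w)>0\}$, because at its points (M) gives $P_\tau\ge P_\tau(w)$ on $[w,\infty)$. By Lemma \ref{lemma:start} it contains $(b,0)$. We shall join this point, within $\{P_\tau(w)>0\}$, to a point at which monotonicity fails.

Let $w(\tau)=1/2+(n/2-2)\tau$. This is the point where $u=1$ in Lemma \ref{lemma:split}. Define $\tau_0$ and $\tau_1$ by $w(\tau_0)=b-2/9$ and $w(\tau_1)=b$. With $m=3j-n-2$,
$$
\tau_1=\frac{j-2}{2(n-4)}=\frac16+\frac m{6(n-4)},\qquad\tau_0=\tau_1-\frac4{9(n-4)}.
$$
From $n\le4j-2$ and $j\ge4$ we get $\tau_0\ge1/18$ and $\tau_1\ge1/10$. The integer $m$ is even. If $m\ge6$, then $\max\{12,4j-17\}\le n\le3j-8$, so $7\le j\le9$, and the congruence leaves only $(n,j)=(16,8)$. In that case $\tau_0=23/108$ and $\tau_1=1/4$. In all other cases $m\le4$, whence
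$$
n(\tau_0-1/6)\le1/3,\qquad n(\tau_1-1/6)\le1.
$$
In particular we always have $\tau_0<2/9$ and $\tau_1\le1/4$.

Put $c_0=\cos2\pi(2/9-\tau_0)$, so that $c_0\ge1/2$. We claim that
\begin{equation}\label{eq:numbers}
A(\tau_1)>0.00144,\qquad A(\tau_0)(c_0-0.025)>\delta_n+\eta.
\end{equation}
The function $A$ decreases on $(0,1/4]$ and $A(1/6)=1/3$. By concavity of $\log\sin$, we have $A(\tau)\ge\frac13\exp(-\sqrt3\pi n(\tau-1/6))$ for $\tau\ge1/6$. For $n\neq16$ this gives the first inequality, and also $A(\tau_0)>0.054$, which suffices since $\delta_n\le\delta_{12}<0.0174$. For $n=16$ we have $A(\tau_1)=1/512$, $A(\tau_0)>0.0135$, $c_0>0.99$ and $\delta_{16}<0.011$. This proves \eqref{eq:numbers}. As $\cos(4\pi/9)>0.173$, it follows that
\begin{equation}\label{eq:numbers2}
A(\tau)\big(\cos(4\pi/9)-0.025\big)>\eta,\qquad0<\tau\le\tau_1.
\end{equation}

We now use Lemma \ref{lemma:split} to check that $P_\tau(w)>0$ on three segments.
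\begin{enumerate}
\item[(i)] Let $w=b$ and $0<\tau\le\tau_0$. The cosine in \eqref{eq:split} is 1, and positivity follows from \eqref{eq:numbers}.
\item[(ii)] Let $\tau=\tau_0$ and $b-2/9\le w\le b$, so that $w=b-2/9+(1-u)\tau_0$ with $u\le1$. If $u\le0$, the cosine is at least $c_0$ and \eqref{eq:numbers} applies again. If $0\le u\le1$, concavity of the cosine shows that \eqref{eq:split} is at least
$$
A(\tau_0)\big(u\cos(4\pi/9)+(1-u)c_0-0.025\big)-(1-u)\delta_n-\eta.
$$
This is affine in $u$. It is positive at $u=0$ by \eqref{eq:numbers} and at $u=1$ by \eqref{eq:numbers2}.
\item[(iii)] Let $w=w(\tau)$ and $\tau_0\le\tau\le\tau_1$. Then $C(u)=C(1)=0$ and the cosine is at least $\cos(4\pi/9)$, so \eqref{eq:numbers2} applies.
\end{enumerate}
We conclude that $(b,\tau_1)\in\Omega$, and by (M) the polynomial $P_{\tau_1}$ increases on $[b,\infty)$.

On the other hand, for $\tau=\tau_1$ the points $b$ and $b+\tau_1$ correspond to the zeros $u=1$ and $u=0$ of $C$. Therefore
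$$
\tau_1^{1-n}\big(P_{\tau_1}(b)-P_{\tau_1}(b+\tau_1)\big)\ge A(\tau_1)(0.95-\cos2\pi\tau_1)-2\eta.
$$
If $1/10\le\tau_1\le1/6$, the right hand side is at least $0.14/3-2\eta$. If $1/6\le\tau_1\le1/4$, it is at least $0.00144\cdot0.45-2\eta$. Both numbers are positive, and we have a contradiction.\hfill$\Box$

\medskip
\noindent{\it Proof of Theorem \ref{thm:main}(b) and (c).} For $N\le4$ both properties hold by Proposition \ref{prop:4}. For $N=5$ and $N=6$ the claims are Propositions \ref{prop:6} and \ref{prop:5}. For $N\ge7$, Lemmas \ref{lemma:reduction}, \ref{lemma:small} and \ref{lemma:large} show that there are positive periods for which the principal interval is not a Pick interval, so both properties fail.\hfill$\Box$

\begin{thebibliography}{99}
\bibitem{be} W.~Bergweiler and A.~Eremenko, Proof of a conjecture of P\'olya on the zeros of successive derivatives of real entire functions, {\it Acta Math.} {\bf 197} (2006), 145--166.
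\bibitem{bel} W.~Bergweiler, A.~Eremenko and J.~K.~Langley, Real entire functions of infinite order and a conjecture of Wiman, {\it Geom. Funct. Anal.} {\bf 13} (2003), 975--991.
\bibitem{d} W.~F.~Donoghue, {\it Monotone Matrix Functions and Analytic Continuation}, Springer, 1974.
\bibitem{levin} B.~Ya.~Levin, {\it Distribution of Zeros of Entire Functions}, Amer. Math. Soc., 1980.
\bibitem{p1} H.~L.~Pedersen, Extension of inverses of entire functions of genus 1 and 2 to the upper half plane, {\it Comput. Methods Funct. Theory} {\bf 13} (2013).
\bibitem{p} H.~L.~Pedersen, Inverses of gamma functions, {\it Constr. Approx.} {\bf 41} (2015), 251--267; arXiv:1309.2167.
\bibitem{r} S.~N.~M.~Ruijsenaars, On Barnes' multiple zeta and gamma functions, {\it Adv. Math.} {\bf 156} (2000), 107--132.
\bibitem{u2} M.~Uchiyama, Inverse functions of polynomials and orthogonal polynomials as operator monotone functions, {\it Trans. Amer. Math. Soc.} {\bf 355} (2003), 4111--4123.
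\bibitem{u} M.~Uchiyama, The principal inverse of the gamma function, {\it Proc. Amer. Math. Soc.} {\bf 140} (2012), 1343--1348.
\bibitem{un} K.~Ueno and M.~Nishizawa, The multiple gamma function and its $q$-analogue, arXiv:q-alg/9602033.
\bibitem{vw} A.~P.~Veselov and J.~P.~Ward, On the real zeroes of the Hurwitz zeta-function and Bernoulli polynomials, arXiv:math/0205183.
\end{thebibliography}

\end{document}
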